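\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Rvac}{Rvac}
\DeclareMathOperator{\height}{ht}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Symmetry of descents and rowvacuation of linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of descents has a symmetric distribution on the linear extensions of a graded poset. Stanley proved this using $P$-partitions, and in 1981 he asked for a bijection. Farley obtained one from the involution principle, but direct bijections have been known only for special families of posets.

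We give a direct involution for every graded poset. It is a product of polynomially many toggles, it complements the major index along with the number of descents, and for a two-row rectangle it is rowvacuation of the Type~A root poset. The same construction answers a question of Ayyer, Josuat-Verg\`es, and Ramassamy about total cyclic orders. A variant proves bijectively that the $h^*$-polynomial of any Gorenstein lattice polytope is palindromic.
\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:intro}

Let $P$ be a partial order $\preceq$ on $[n]=\{1,\dots,n\}$, where $n\geq 1$, and let $\LE(P)$ be its set of \emph{linear extensions}, written as permutations of $[n]$. The \emph{$P$-Eulerian number} $w_k(P)$ counts the linear extensions with $k$ descents. Suppose that $P$ is \emph{naturally labeled}, meaning that $a\prec b$ implies $a<b$, and \emph{graded}, meaning that all its maximal chains have the same number $\ell$ of elements. Stanley~\cite{St72} (see also~\cite[\S3.15]{EC1}) proved that
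\begin{equation}\label{eq:sym}
w_k(P)=w_{n-\ell-k}(P)\qquad\text{for all }k.
\end{equation}
Special cases include the symmetry of:
\begin{itemize}
\item the Eulerian numbers, when $P$ is an antichain;
\item descents of words in which all letters occur equally often, when $P$ is a disjoint union of chains of the same size;
\item the Narayana numbers, when $P=[2]\times[m]$.
\end{itemize}

Stanley's proof combines reciprocity with a translation of $P$-partitions, and it does not produce a map on $\LE(P)$. At the 1981 Banff conference on ordered sets, he asked for a bijective proof. Farley~\cite{Fa} gave one by means of the Garsia--Milne involution principle, and he left open the problem of finding a more natural bijection, even for a product of two chains (see~\cite[\S7.1]{El}). We consider this problem in full generality.

\begin{problem}\label{prob:main}
Find a direct involution on $\LE(P)$, for every graded poset $P$, that exhibits the symmetry~\eqref{eq:sym}.
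\end{problem}

One precise meaning of ``direct'' is that the involution should be computable in time polynomial in $n$. This does not follow from~\eqref{eq:sym}. The involution principle comes with no such bound, and counting linear extensions is $\#\mathsf{P}$-complete~\cite{BW}, so one cannot expect to match the two sides by ranking and unranking.

Several cases of Problem~\ref{prob:main} have been solved. For $[2]\times[m]$, a solution is the \emph{Lalanne--Kreweras involution} on Dyck paths~\cite{Kr,La}. Br\"and\'en's work~\cite{Br04,Br08} yields an involution for certain ``canonical'' labelings, but these are natural only when $P$ has at most two ranks, and he passes to other labelings through $P$-partitions. The closest earlier result is due to Elizalde~\cite{El}, who used arrow encodings of tableaux to solve the problem for all rectangles and truncated staircases. Elizalde and Striker~\cite{ES} have since defined a rowmotion on tableaux of any skew shape; it exchanges two descent-like statistics rather than complementing one.

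\medskip

Our approach comes from work of Hopkins and Joseph~\cite{HJ} and of Defant and Hopkins~\cite{DH}. The former identified the Lalanne--Kreweras involution with \emph{rowvacuation} of the Type~A root poset, a product of toggles modeled on Sch\"utzenberger's evacuation. The latter showed that rowvacuation accounts for the symmetry of the Narayana numbers in all the classical types. We borrow their idea that a hidden symmetry can be realized by local toggles performed on a fixed schedule.

For a general poset the difficulty is to find the schedule. We read it off from points moving around a circle. Let $\rho(a)\in[\ell]$ be the rank of $a$, with minimal elements having rank $1$. At time $t\in[0,1]$, put the element $a$ at the point
\[
(1-2t)\frac{a}{n+1}+t\rho(a)
\]
of $\R/\Z$. Start with a linear extension. Whenever a maximal group of consecutive letters sits at one point of the circle, exchange its slowest letter with its fastest, its second slowest with its second fastest, and so on. Let $\Psi(\pi)$ be the word obtained from $\pi$ by time $1$. Our main result is:

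\begin{thm}\label{thm:main}
For every naturally labeled graded poset $P$, the map $\Psi$ is an involution on $\LE(P)$, it is computable in time polynomial in $n$, and
\begin{align}
\des(\pi)+\des(\Psi(\pi))&=n-\ell,\label{eq:des}\\
\maj(\pi)+\maj(\Psi(\pi))&=\binom n2-\sum_{a\in P}(\ell-\rho(a))\label{eq:maj}
\end{align}
for all $\pi\in\LE(P)$. The same is true for every sign-graded poset.
\end{thm}

Sign-graded posets are recalled in Section~\ref{sec:posets}. For $P=[2]\times[m]$, the map $\Psi$ is exactly rowvacuation (Proposition~\ref{prop:tworow}).

The construction also works for periodic posets, where it settles a second problem. For $1\leq k\leq n$, let $\mathcal Z_{k,n}$ be the set of \emph{total cyclic orders} on $\{0,1,\dots,n\}$ in which $i,i+1,\dots,i+k$ occur in this cyclic order for each $0\leq i\leq n-k$. Let $\des(Z)$ be the number of descents of the word obtained by reading $Z$ once around, starting from $0$. Ayyer, Josuat-Verg\`es, and Ramassamy~\cite{AJR} proved that the generating function of $\des$ on $\mathcal Z_{k,n}$ is the $h^*$-polynomial of a consecutive coordinate polytope, and that it is palindromic. They asked for an involution on total cyclic orders that explains this. The question is recalled in~\cite{vB}, where the symmetry is studied using a different triangulation.

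\begin{thm}\label{thm:cyclic}
There is an explicit involution $\Psi$ on $\mathcal Z_{k,n}$, given by a product of toggles, such that $\des(Z)+\des(\Psi(Z))=n-k$ for all $Z$.
\end{thm}

Finally, let $Q$ be any lattice polytope, with $h^*$-polynomial $h_0+h_1z+\dots+h_sz^s$ of degree $s$. A triangulation of $Q$ gives a standard finite set $B$, consisting of points in fundamental parallelepipeds, and a statistic $\deg$ on $B$ whose generating function is this polynomial.

\begin{thm}\label{thm:polytope}
There is an explicit permutation $\Psi$ of $B$ with $\deg(b)+\deg(\Psi(b))\geq s$ for all $b\in B$. If $Q$ is Gorenstein, then equality holds for all $b$.
\end{thm}

This gives a bijective proof of the theorem of Stanley and Hibi~\cite{St78,Hi} that $h_i=h_{s-i}$ for Gorenstein polytopes. It also gives an injective proof of Stanley's inequality~\cite{St91}
\[
h_0+\dots+h_i\leq h_s+\dots+h_{s-i}.
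\]
In this generality we do not claim that $\Psi$ is an involution or that it runs in polynomial time.

\begin{remark}
The enumerative consequences of these theorems are known; our contribution is the maps. Two of the ingredients have precedents. Loehr and Warrington~\cite{LW} composed bijections at the critical values of a real parameter to prove an equidistribution result for partitions. Beck and Sottile~\cite{BS} used a generic translate of the lattice to compute $h^*$-polynomials. In effect, we set their translate in motion.
\end{remark}

Section~\ref{sec:posets} collects background on labeled posets and rowvacuation. Section~\ref{sec:def} defines $\Psi$ and compares it with rowvacuation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:cyclic} and~\ref{thm:polytope} are proved in Sections~\ref{sec:cyclic} and~\ref{sec:polytope}.

\section{Posets}\label{sec:posets}

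\subsection{Labeled posets}

Let $P$ be a partial order on $[n]$, not necessarily naturally labeled. A \emph{descent} of $\pi=\pi_1\cdots\pi_n$ is an index $i$ with $\pi_i>\pi_{i+1}$. We write $\des(\pi)$ for the number of descents and $\maj(\pi)$ for their sum.

Form $\widehat P$ by adjoining a minimum $0$ and a maximum $n+1$. We always set $\pi_0=0$ and $\pi_{n+1}=n+1$, which creates no new descents. We write $a\lessdot b$ when $b$ covers $a$. Two consecutive letters of a linear extension are either incomparable or related by a cover.

Following Br\"and\'en~\cite{Br04}, we call $P$ \emph{sign-graded} if there is a function $\rho\colon\widehat P\to\Z$ with $\rho(0)=0$ such that, for every cover $a\lessdot b$ in $\widehat P$,
\[
\rho(b)-\rho(a)=\begin{cases}1&\text{if }a<b,\\-1&\text{if }a>b.\end{cases}
\]
We then put $\ell=\rho(n+1)-1$. A naturally labeled poset is sign-graded exactly when it is graded, and in that case $\rho$ and $\ell$ agree with the notation of Section~\ref{sec:intro}.

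\subsection{Rowvacuation in Type A}

The root poset $\Phi^+(A_{m-1})$ consists of the intervals $[i,j]$ with $1\leq i<j\leq m$, ordered by inclusion. The \emph{toggle} at $[i,j]$ acts on order filters. It adds or removes $[i,j]$ if the result is a filter, and does nothing otherwise. Two toggles commute unless one interval covers the other.

Let $\boldsymbol\sigma_d$ be the product of the toggles at all intervals with $j-i=d$. \emph{Rowvacuation} of order filters is the following product, where maps are composed from right to left:
\begin{equation}\label{eq:rvac}
\Rvac=(\boldsymbol\sigma_{m-1})(\boldsymbol\sigma_{m-2}\boldsymbol\sigma_{m-1})\cdots(\boldsymbol\sigma_1\boldsymbol\sigma_2\cdots\boldsymbol\sigma_{m-1}).
\end{equation}
Hopkins and Joseph~\cite{HJ} showed that, if each filter is replaced by its antichain of minimal elements, then $\Rvac$ becomes the antichain rowvacuation used in~\cite{DH}, and that this is the Lalanne--Kreweras involution. We need these facts only to interpret Proposition~\ref{prop:tworow}.

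\section{Rowvacuation of linear extensions}\label{sec:def}

In this section and the next, $P$ is sign-graded.

\subsection{Collisions}

For $a\in\widehat P$ and $t\in[0,1]$, define the \emph{position} and the \emph{speed} of $a$ by
\[
v_t(a)=(1-2t)\frac{a}{n+1}+t\rho(a),\qquad \eta(a)=\rho(a)-\frac{2a}{n+1}.
\]
Thus $v_t=v_0+t\eta$. Distinct elements $a,b$ \emph{collide at time $t$} if $v_t(b)-v_t(a)\in\Z$. A time is \emph{critical} if two incomparable elements collide at that time.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] If $a\lessdot b$, then $a$ and $b$ never collide.
\item[(b)] The same pairs collide at time $t$ as at time $1-t$.
\item[(c)] Incomparable elements that collide have different speeds. There are finitely many critical times, and neither $0$ nor $1$ is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\delta=|v_0(b)-v_0(a)|$. Then $0<\delta<1$, and $\rho(b)-\rho(a)=\pm1$ has the same sign as $v_0(b)-v_0(a)$. Hence
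\[
v_t(b)-v_t(a)=\pm\big((1-t)\delta+t(1-\delta)\big),
\]
which has absolute value strictly between $0$ and $1$.

Part (b) follows from the identity $v_{1-t}=\rho-v_t$, since $\rho$ takes integer values.

For (c), incomparable elements do not collide at time $0$, and so by (b) they do not collide at time $1$. If they have the same speed, then they never collide. Otherwise their difference is a nonconstant affine function of $t$, and they collide finitely often.
\end{proof}

A \emph{$t$-block} of $\pi\in\LE(P)$ is a maximal factor of the word $\pi_0\pi_1\cdots\pi_{n+1}$ on which $v_t$ is constant modulo $1$.

\begin{lemma}\label{lem:antichain}
The letters of a $t$-block form an antichain.
\end{lemma}

\begin{proof}
Suppose that $a\prec b$ lie in one block, and choose $c$ with $a\lessdot c\preceq b$. In $\pi$, the letter $c$ comes after $a$ and not after $b$, so it lies in the same block. This contradicts Lemma~\ref{lem:basic}(a).
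\end{proof}

In particular, $0$ and $n+1$ form blocks by themselves, and the letters of any block have distinct speeds.

\subsection{The involution}

\begin{definition}
The \emph{toggle at time $t$} is the map $\tau_t$ that, in every $t$-block of $\pi$ and for every $j$, replaces the letter having the $j$th smallest speed by the letter having the $j$th largest speed. If $t_1<\dots<t_p$ are the critical times, then
\[
\Psi=\tau_{t_p}\cdots\tau_{t_2}\tau_{t_1}.
\]
\end{definition}

\begin{prop}\label{prop:involution}
Each $\tau_t$ is an involution on $\LE(P)$, and so is $\Psi$.
\end{prop}

\begin{proof}
Permuting the letters of a factor that is an antichain turns a linear extension into a linear extension. So $\tau_t$ maps $\LE(P)$ to itself by Lemma~\ref{lem:antichain}. It does not change $v_t(\pi_i)$ modulo $1$ for any $i$. Therefore $\tau_t(\pi)$ has its blocks in the same places as $\pi$, with the same sets of letters, and $\tau_t^2$ is the identity.

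By Lemma~\ref{lem:basic}(b), we have $t_{p+1-i}=1-t_i$ and $\tau_{1-t}=\tau_t$. Thus $\Psi$ is a palindromic product of involutions, and it equals its inverse.
\end{proof}

\begin{example}
Let $P$ consist of the three chains $1\prec2$, $3\prec4$, and $5\prec6$, so that $\ell=2$. The critical times are as follows:
\begin{itemize}
\item at $\frac19$ and $\frac89$, the pairs $\{2,3\}$ and $\{4,5\}$ collide;
\item at $\frac3{13}$ and $\frac{10}{13}$, the pair $\{2,5\}$ collides;
\item at $\frac12$, the triples $\{1,3,5\}$ and $\{2,4,6\}$ collide.
\end{itemize}
Here are two computations of $\Psi$, showing only the toggles that change the word:
\begin{gather*}
135246\xrightarrow{\,3/13\,}132546\xrightarrow{\,1/2\,}312564\xrightarrow{\,10/13\,}315264,\\
153624\xrightarrow{\,1/2\,}513264\xrightarrow{\,8/9\,}512364.
\end{gather*}
In the first line, $(\des,\maj)$ goes from $(1,3)$ to $(3,9)$. In the second, it goes from $(2,6)$ to $(2,6)$. Both pairs add up to $(4,12)$, as Theorem~\ref{thm:main} requires.
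\end{example}

\begin{remark}
The $\frac12$-blocks are the maximal factors on which $\rho$ has constant parity. These are the antichains that appear in Br\"and\'en's decomposition of $\LE(P)$~\cite{Br04}, and for his canonical labelings $\frac12$ is the only possible critical time. The other toggles supply the missing bijective passage between labelings.
\end{remark}

\subsection{Two-row rectangles}

Let $P=[2]\times[m]$, with rows $a_1\prec\dots\prec a_m$ and $b_1\prec\dots\prec b_m$ and with $a_i\prec b_i$. Use the labels $a_i=i$ and $b_i=m+i$. The incomparable pairs are the $\{b_i,a_j\}$ with $i<j$, and
\[
F(\pi)=\{[i,j]: b_i\text{ precedes }a_j\text{ in }\pi\}
\]
defines the usual bijection from $\LE(P)$ to the order filters of $\Phi^+(A_{m-1})$. The toggle at $[i,j]$ corresponds to swapping $b_i$ and $a_j$ if they are adjacent. The descents of $\pi$ correspond to the minimal elements of $F(\pi)$.

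\begin{prop}\label{prop:tworow}
For $P=[2]\times[m]$, we have $F\circ\Psi=\Rvac\circ F$.
\end{prop}

\begin{proof}
We have $\rho(a_j)=j$ and $\rho(b_i)=i+1$. So if $d=j-i\in[m-1]$, then $v_t(a_j)-v_t(b_i)$ equals
\[
f_d(t)=(1-2t)\frac{d-m}{2m+1}+t(d-1).
\]
This function increases from a point of $(-1,0)$ to a point of $(d-1,d)$. Let $t_{d,k}$ be the time at which it equals $k$, for $0\leq k\leq d-1$. Since $0<f_{d+1}(t)-f_d(t)<1$ for all $t\in[0,1]$, we have
\begin{equation}\label{eq:interlace}
t_{d+1,k}<t_{d,k}<t_{d+1,k+1}.
\end{equation}

Blocks have at most two letters. Hence $\tau_t$ corresponds to the product of those $\boldsymbol\sigma_d$ for which $f_d(t)\in\Z$; no two of these $d$ are consecutive. It follows that $\Psi$ corresponds to a word in which each $\boldsymbol\sigma_d$ occurs $d$ times. By~\eqref{eq:interlace}, the letters $\boldsymbol\sigma_d$ and $\boldsymbol\sigma_{d+1}$ alternate in this word, beginning and ending with $\boldsymbol\sigma_{d+1}$. The word~\eqref{eq:rvac} has the same two properties. Since $\boldsymbol\sigma_d$ and $\boldsymbol\sigma_e$ commute for $|d-e|\geq2$, the two products are equal.
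\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $\pi\in\LE(P)$, an index $0\leq i\leq n$, and a noncritical time $u$, write
\begin{equation}\label{eq:gap}
v_u(\pi_{i+1})-v_u(\pi_i)=g_i(\pi,u)-d_i(\pi,u),
\end{equation}
where $d_i(\pi,u)\in\Z$ and $0<g_i(\pi,u)<1$. This is possible because the left side is not an integer: the letters $\pi_i,\pi_{i+1}$ are incomparable or form a cover, and Lemma~\ref{lem:basic}(a) applies to covers. For the same reason, $d_i(\pi,u)$ is constant on each interval of noncritical times.

We call the numbers $g_i$ the \emph{gaps}. The next lemma says that the toggles keep the gaps from jumping.

\begin{lemma}\label{lem:gaps}
Let $t$ be a critical time, and let $\pi'=\tau_t(\pi)$. Then for every $i$,
\[
\lim_{u\uparrow t}g_i(\pi,u)=\lim_{u\downarrow t}g_i(\pi',u).
\]
\end{lemma}

\begin{proof}
Suppose first that $\pi_i$ and $\pi_{i+1}$ lie in different $t$-blocks. Then $v_t(\pi_{i+1})-v_t(\pi_i)$ is not an integer, and it is congruent modulo $1$ to $v_t(\pi'_{i+1})-v_t(\pi'_i)$. Both limits equal its fractional part.

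Now suppose that they lie in the same block. Then
\[
v_u(\pi_{i+1})-v_u(\pi_i)\equiv(u-t)\big(\eta(\pi_{i+1})-\eta(\pi_i)\big)\pmod 1,
\]
and likewise for $\pi'$. So the left limit is $1$ if $\eta(\pi_{i+1})>\eta(\pi_i)$, and it is $0$ otherwise. The right limit is $1$ if $\eta(\pi'_{i+1})<\eta(\pi'_i)$, and it is $0$ otherwise. These two conditions are equivalent, because $\tau_t$ reverses the order of the speeds in the block.
\end{proof}

Next we compare the two ends of the time interval.

\begin{lemma}\label{lem:ends}
For every $\pi$ and $i$, we have
\[
d_i(\pi,1)=1-d_i(\pi,0)-\big(\rho(\pi_{i+1})-\rho(\pi_i)\big).
\]
\end{lemma}

\begin{proof}
Since $v_1=\rho-v_0$, we have $g_i(\pi,1)=1-g_i(\pi,0)$. Now add the equations~\eqref{eq:gap} for $u=0$ and $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:involution} shows that $\Psi$ is an involution. Fix $\pi\in\LE(P)$. For noncritical $u$, let $\pi^u$ be the word obtained from $\pi$ by applying, in order, the toggles at the critical times less than $u$. Thus $\pi^0=\pi$ and $\pi^1=\Psi(\pi)$. Put
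\[
D(u)=\sum_{i=0}^n d_i(\pi^u,u),\qquad M(u)=\sum_{i=0}^n i\,d_i(\pi^u,u).
\]
Both functions are constant between critical times.

For any function $f$ on $\widehat P$ with $f(0)=0$ and any $\sigma\in\LE(P)$, we have
\begin{equation}\label{eq:telescope}
\begin{aligned}
\sum_{i=0}^n\big(f(\sigma_{i+1})-f(\sigma_i)\big)&=f(n+1),\\
\sum_{i=0}^n i\big(f(\sigma_{i+1})-f(\sigma_i)\big)&=nf(n+1)-\sum_{a\in P}f(a).
\end{aligned}
\end{equation}
The right sides do not depend on $\sigma$. Taking $f=v_u$ and using~\eqref{eq:gap}, we get
\begin{align*}
D(u)&=\sum_{i=0}^n g_i(\pi^u,u)-v_u(n+1),\\
M(u)&=\sum_{i=0}^n i\,g_i(\pi^u,u)-nv_u(n+1)+\sum_{a\in P}v_u(a).
\end{align*}
By Lemma~\ref{lem:gaps}, these expressions have equal one-sided limits at every critical time. Hence $D(0)=D(1)$ and $M(0)=M(1)$.

It remains to evaluate these four numbers. For any $\sigma\in\LE(P)$, the integer $d_i(\sigma,0)$ is $1$ if $i$ is a descent of $\sigma$, and it is $0$ otherwise. So $D(0)=\des(\pi)$ and $M(0)=\maj(\pi)$. Applying Lemma~\ref{lem:ends} to $\Psi(\pi)$, and~\eqref{eq:telescope} to $f=\rho$, we find
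\begin{align*}
D(1)&=(n+1)-\des(\Psi(\pi))-(\ell+1),\\
M(1)&=\binom{n+1}2-\maj(\Psi(\pi))-n(\ell+1)+\sum_{a\in P}\rho(a).
\end{align*}
This proves~\eqref{eq:des} and~\eqref{eq:maj}.

Finally, we bound the running time. Let $a$ and $b$ be incomparable, with $a<b$ as integers, and put $e=\rho(b)-\rho(a)$. The difference $v_t(b)-v_t(a)$ moves linearly from a point of $(0,1)$ to a point of $(e-1,e)$. So $a$ and $b$ collide exactly $|e-1|$ times. This number is at most $\ell$ for a natural labeling. It is at most $n+2$ in general, since the Hasse diagram of $\widehat P$ is connected. Thus there are $O(n^3)$ critical times, each a rational number with denominator $O(n^2)$. Each toggle is computed by finding the blocks and sorting them by speed.
\end{proof}

\begin{remark}
The proof has a mechanical interpretation. Put beads of equal mass at the points $x_i=g_0+\dots+g_{i-1}$ of a line, for $0\leq i\leq n+1$, and join neighboring beads by strings of length $1$. Bead $i$ moves with velocity $\eta(\pi^u_i)$. When two beads touch, or their string becomes taut, they exchange velocities. The two end beads never take part in a collision, which gives~\eqref{eq:des}. Conservation of momentum gives~\eqref{eq:maj}.
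\end{remark}

\section{Total cyclic orders}\label{sec:cyclic}

\subsection{Affine posets}

An \emph{affine poset} (compare~\cite{Ga}) is a poset $\widetilde P$ with an automorphism $\theta$ such that:
\begin{itemize}
\item $\theta$ has a finite number $N$ of orbits;
\item $a\prec\theta(a)$ for all $a$;
\item for all $a$ and $b$, there is an $m$ with $a\prec\theta^m(b)$.
\end{itemize}
These conditions imply that intervals are finite, and that there are finitely many incomparable pairs up to the action of $\theta$. A \emph{linear extension} is a listing $(\pi_i)_{i\in\Z}$ of $\widetilde P$ that respects the order and satisfies $\pi_{i+N}=\theta(\pi_i)$. Listings that differ by a shift of indices are identified.

We call $\widetilde P$ \emph{graded of period $r$} if there is a function $\rho\colon\widetilde P\to\Z$ that increases by $1$ along every cover and satisfies $\rho\circ\theta=\rho+r$. A \emph{labeling} is a function $\xi\colon\widetilde P\to\R$ such that:
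\begin{itemize}
\item $\xi\circ\theta-\xi$ is constant;
\item $0<\xi(b)-\xi(a)<1$ whenever $a\lessdot b$;
\item $\xi(b)-\xi(a)\notin\Z$ whenever $a$ and $b$ are incomparable.
\end{itemize}
Given a labeling, define
\[
\des_\xi(\pi)=-\sum_{i=1}^N\big\lfloor\xi(\pi_{i+1})-\xi(\pi_i)\big\rfloor.
\]
For instance, $\xi$ may be a small positive multiple of the position in a fixed linear extension. In that case $\des_\xi$ counts the descents in one period.

Set $v_t=(1-2t)\xi+t\rho$ and $\eta=\rho-2\xi$. Define collisions, critical times, blocks, toggles, and $\Psi$ as in Section~\ref{sec:def}.

\begin{thm}\label{thm:affine}
Let $\widetilde P$ be an affine poset that is graded of period $r$, and let $\xi$ be a labeling. Then $\Psi$ is an involution on the linear extensions of $\widetilde P$, and
\[
\des_\xi(\pi)+\des_\xi(\Psi(\pi))=N-r.
\]
\end{thm}

\begin{proof}
The functions $v_t\circ\theta-v_t$ and $\eta\circ\theta-\eta$ are constant on $\widetilde P$. So $\theta$ preserves collisions and the order of speeds. Lemma~\ref{lem:basic} holds with the same proof: the last two conditions on $\xi$ are the properties of $v_0$ that it uses, and there are finitely many incomparable pairs up to $\theta$. Lemma~\ref{lem:antichain} also holds with the same proof. Since $\pi_i\prec\pi_{i+N}$, blocks are finite.

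The automorphism $\theta$ permutes the blocks of $\pi$ and preserves the order of speeds, so $\tau_t(\pi)$ is again periodic. Proposition~\ref{prop:involution} and Lemmas~\ref{lem:gaps} and~\ref{lem:ends} now apply unchanged.

Define $\pi^u$ as before, and put $D(u)=\sum_{i=1}^N d_i(\pi^u,u)$. Summing~\eqref{eq:gap} over a period gives
\[
D(u)=\sum_{i=1}^N g_i(\pi^u,u)-(v_u\circ\theta-v_u).
\]
The last term is continuous in $u$, so Lemma~\ref{lem:gaps} shows that $D$ is constant. We have $D(0)=\des_\xi(\pi)$ by definition, and $D(1)=N-\des_\xi(\Psi(\pi))-r$ by Lemma~\ref{lem:ends}.
\end{proof}

\subsection{Consecutive coordinate polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $\widetilde P=\{0,\dots,n\}\times\Z$, with $\theta(i,m)=(i,m+1)$, so that $N=n+1$. Give it the order generated by
\[
(i,m)\prec(i+1,m)\quad(0\leq i<n),\qquad (i+k,m)\prec(i,m+1)\quad(0\leq i\leq n-k).
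\]
Each of these relations increases $\rho(i,m)=i+(k+1)m$ by $1$. So they generate a partial order whose covers are exactly these relations. Every pair $i,i+1$ lies in some window $\{j,\dots,j+k\}\subseteq\{0,\dots,n\}$, which gives
\begin{equation}\label{eq:window}
(i,m)\prec(i+1,m)\prec(i,m+1)\prec(i+1,m+1).
\end{equation}
It follows that $\widetilde P$ is an affine poset, graded of period $k+1$.

Forgetting second coordinates turns a linear extension into a total cyclic order $Z$. The chains
\[
(i,0)\prec(i+1,0)\prec\dots\prec(i+k,0)\prec(i,1)
\]
show that $Z\in\mathcal Z_{k,n}$. Conversely, unroll $Z\in\mathcal Z_{k,n}$ into a periodic word, and name one occurrence of $0$ as $(0,0)$. By~\eqref{eq:window}, we are forced to give the name $(i+1,0)$ to the first occurrence of $i+1$ after $(i,0)$. Periodicity determines the remaining names. The condition defining $\mathcal Z_{k,n}$ says precisely that $(i+k,0)$ then precedes $(i,1)$. So linear extensions are in bijection with $\mathcal Z_{k,n}$.

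Let $\xi(i,m)=m+i/N$. Along covers, $\xi$ increases by $1/N$ or by $1-k/N$. Incomparable elements have different first coordinates. Hence $\xi$ is a labeling.

For the linear extension $\pi$ corresponding to $Z$, consider the sum of the fractional parts of $\xi(\pi_{i+1})-\xi(\pi_i)$ over a period. Since $\xi\circ\theta=\xi+1$, this sum is $1+\des_\xi(\pi)$. It is also the number of cyclically consecutive pairs of $Z$ that decrease, which is $1+\des(Z)$. So $\des_\xi(\pi)=\des(Z)$, and Theorem~\ref{thm:affine} applies with $N-r=n-k$.
\end{proof}

\section{Lattice polytopes}\label{sec:polytope}

\subsection{Points in parallelepipeds}

Let $Q\subset\R^d$ be a $d$-dimensional lattice polytope, with $d\geq1$. Let $K\subset\R^{d+1}$ be the cone over $Q\times\{1\}$, put $\Lambda=\Z^{d+1}$, and write $\height$ for the last coordinate. The $h^*$-polynomial is defined by
\[
h^*(z)=(1-z)^{d+1}\sum_{y\in K\cap\Lambda}z^{\height(y)}.
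\]
A \emph{facet normal} is a primitive integral linear form that is nonnegative on $K$ and vanishes on a facet.

Let $\rho$ be an interior lattice point of $K$ of least height. Then $\beta(\rho)\geq1$ for every facet normal $\beta$, and the degree of $h^*$ is $s=d+1-\height(\rho)$~\cite[Chapter~4]{BR}. The polytope $Q$ is \emph{Gorenstein} if $\beta(\rho)=1$ for every facet normal.

Fix a triangulation of $Q\times\{1\}$ into lattice simplices, and identify each simplex with its set of vertices. For a simplex $\sigma$, let
\[
\Pi_\sigma=\Big\{\sum_{u\in\sigma}\lambda_uu: 0<\lambda_u<1\Big\}.
\]
A \emph{wall} is a simplex of dimension $d-1$. A \emph{wall normal} is a primitive integral linear form that vanishes on some wall. We call $v\in\R^{d+1}$ \emph{generic} if no wall normal takes an integer value at $v$. For generic $v$, define
\[
B(v)=\{(\sigma,x):\dim\sigma=d,\ x\in\Pi_\sigma\cap(v+\Lambda)\},\qquad \deg(\sigma,x)=\height(x-v).
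\]

The coordinate $\lambda_u$ on a maximal simplex $\sigma$ equals $\beta/\beta(u)$, where $\beta$ is a normal of the wall $\sigma\setminus\{u\}$. Consequently,
\begin{equation}\label{eq:integral}
\text{if $x\in v+\Lambda$ and $\lambda_u(x)\in\Z$, then $\beta(v)\in\Z$.}
\end{equation}

Fix a generic $v_0$ such that $0<\beta(v_0)<1$ for all facet normals $\beta$. Any generic interior point of $K$ close to the origin will do. The set $B$ in Theorem~\ref{thm:polytope} is $B(v_0)$. The following fact is due to Beck and Sottile~\cite{BS}; we include the short argument.

\begin{lemma}
We have $h^*(z)=\sum_{b\in B(v_0)}z^{\deg(b)}$.
\end{lemma}

\begin{proof}
The choice of $v_0$ gives $K\cap(v_0+\Lambda)=v_0+(K\cap\Lambda)$. By~\eqref{eq:integral}, each point of this set lies in the cone over a unique maximal simplex $\sigma$. It is uniquely of the form $x+\sum_{u\in\sigma}n_uu$, with $(\sigma,x)\in B(v_0)$ and nonnegative integers $n_u$. Summing over the $n_u$ gives the formula.
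\end{proof}

\subsection{Crossing walls}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Central reflection of each parallelepiped gives a bijection
\[
C\colon B(\rho-v_0)\to B(v_0),\qquad C(\sigma,x)=\Big(\sigma,\sum_{u\in\sigma}u-x\Big).
\]
Comparing heights shows that $\deg C(b)=s-\deg(b)$. So it suffices to construct a bijection $T\colon B(v_0)\to B(\rho-v_0)$ that weakly decreases degree, and that preserves degree when $Q$ is Gorenstein. We then put $\Psi=CT$.

If all points of a segment from $v$ to $v'$ are generic, then by~\eqref{eq:integral}, translation by $v'-v$ is a degree-preserving bijection $B(v)\to B(v')$. We may therefore replace $\rho-v_0$ by a nearby point $v_1$.

Choose $v_1$ so that, at each point $v_t=(1-t)v_0+tv_1$ of the segment, at most one pair $\pm\beta$ of wall normals takes integer values. This asks the segment to avoid finitely many affine subspaces of codimension $2$, none of which contains $v_0$. So it excludes only finitely many hyperplanes of choices for $v_1$.

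Along the segment, a facet normal $\beta$ moves linearly from a point of $(0,1)$ to a point of $(\beta(\rho)-1,\beta(\rho))$. Hence it can cross an integer only upward, and it crosses none if $Q$ is Gorenstein.

Now let all the points $x$ move with velocity $v_1-v_0$. There are finitely many times $t$ at which $v_t$ is not generic. Fix one of them, and let $\beta$ be the wall normal that is crossing an integer upward at that time.

Suppose that $x\in v_t+\Lambda$ lies on the boundary of $\Pi_\sigma$, where $\sigma$ is maximal. The walls of $\sigma$ have linearly independent normals. So by~\eqref{eq:integral}, exactly one coordinate $\lambda_u(x)$ is $0$ or $1$. Thus $x=y$ or $x=y+u$, where $F=\sigma\setminus\{u\}$ is a wall with normal $\beta$ and $y\in\Pi_F\cap(v_t+\Lambda)$. We group these boundary points according to the pair $(F,y)$. There are two cases.

Suppose that $F$ is an interior wall. It lies in two maximal simplices $\sigma^\pm=F\cup\{u^\pm\}$, where $\beta(u^+)>0>\beta(u^-)$. The points $(\sigma^-,y)$ and $(\sigma^+,y+u^+)$ are leaving their parallelepipeds, while $(\sigma^+,y)$ and $(\sigma^-,y+u^-)$ are entering theirs. Make the replacements
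\[
(\sigma^-,y)\longmapsto(\sigma^+,y),\qquad(\sigma^+,y+u^+)\longmapsto(\sigma^-,y+u^-).
\]
Both preserve degree, since $\height(u^+)=\height(u^-)=1$.

Suppose instead that $F$ lies in the boundary of $K$. Facet normals cross integers only upward, so $\beta$ is a facet normal, and $Q$ is not Gorenstein. There is a single maximal simplex $\sigma^+=F\cup\{u^+\}$ containing $F$. The point $(\sigma^+,y+u^+)$ is leaving and $(\sigma^+,y)$ is entering. Replace the first by the second. This lowers the degree by $1$.

These replacements match the leaving points bijectively with the entering points. Together with translation of the other points, they give a bijection $B(v_{t-\varepsilon})\to B(v_{t+\varepsilon})$ for small $\varepsilon>0$. The composite of these bijections and the intervening translations is the required map $T$.
\end{proof}

\begin{remark}
Let $P$ be any naturally labeled poset on $[n]$, and let $\ell$ be the size of its longest chain. The cone over its order polytope consists of the order-preserving functions on $\widehat P$ that vanish at $0$. Use the triangulation indexed by linear extensions, and take $v_0(a)=a/(n+1)$. The coordinates $\lambda_u$ are then the gaps of Section~\ref{sec:proof}, so $B=\LE(P)$ and $\deg=\des$. Thus, even when $P$ is not graded, Theorem~\ref{thm:polytope} gives an explicit permutation $\Psi$ of $\LE(P)$ with $\des(\pi)+\des(\Psi(\pi))\geq n-\ell$ for all $\pi$.
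\end{remark}

\end{document}
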